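\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MC}{\textnormal{\textsc{Check}}}
\newcommand{\Zero}{\textnormal{\textsc{Zero}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1.}\ }

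\begin{document}

\title[Counting Properties of Recursive Probabilistic Programs]{Model Checking Counting Properties of\\ Recursive Probabilistic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probabilistic pushdown automata can be model checked against context-free specifications if the specification moves its stack in step with the program. This restriction rules out comparing how often two events occur. We equip visibly pushdown specifications with $d$ integer counters that are updated independently of the stack and whose final values must satisfy a Presburger constraint. For every $d$, we show that exact quantitative model checking is Turing-equivalent to deciding whether a $d$-dimensional period, in the sense of Kontsevich and Zagier, is zero. For one counter this gives a decision procedure, although the probabilities involved can be transcendental. For arbitrarily many counters, model checking is decidable if and only if equality of periods is decidable, which is an open problem in number theory.
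\end{abstract}

\maketitle

\section{Introduction}

Programs with random choices, recursive procedures and finite data are modelled by \emph{probabilistic pushdown automata} (pPDA). Their quantitative model checking problem asks whether the probability of a temporal property reaches a given threshold. It is decidable for $\omega$-regular properties~\cite{EKM04,EY12}. Winkler, Gehnen and Katoen~\cite{WGK23} extended this to $\omega$-visibly pushdown languages ($\omega$-VPL), and thereby to the logic CaRet. Pontiggia, Bartocci and Chiari~\cite{PBC26} treat specifications based on operator precedence.

\topic{Visibility}
In all these results, any unbounded memory of the specification is synchronized with the call stack. Some restriction is needed, since model checking against arbitrary pushdown specifications is undecidable~\cite{DBB12}. Synchronization makes the product of program and specification a pPDA again. All probabilities are then algebraic numbers, and the first-order theory of the reals compares them with the threshold. The price is that a specification cannot compare the number of requests with the number of responses, or the costs of two computations. This paper determines what happens when such comparisons are allowed.

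\topic{Motivating example}
The following program simulates an outbreak in each of two regions.
\begin{center}
\begin{tabular}{l@{\qquad\qquad}l}
\texttt{proc} $\mathit{spread}()$: & \texttt{proc} $\mathit{main}()$:\\
\quad\texttt{if} $\texttt{bernoulli}(1/2)$: $\mathit{report}$ & \quad$\mathit{spread}()$ \quad\texttt{// north}\\
\quad\texttt{else}: $\mathit{spread}()$; $\mathit{spread}()$ & \quad$\mathit{spread}()$ \quad\texttt{// south}
\end{tabular}
\end{center}
How likely is it that the north reports more cases than the south? The number of reports in one region has the generating function $1-\sqrt{1-z}$. By Parseval's identity, a tie has probability
\[
\sum_{n\ge1}\binom{1/2}{n}^{2}=\frac1{2\pi}\int_{-\pi}^{\pi}|1-e^{i\theta}|\,d\theta-1=\frac4\pi-1 .
\]
By symmetry, the answer is $1-2/\pi$. This number is transcendental. So no $\omega$-VPL expresses the property, even up to a null set, and no formula of the theory of the reals defines its probability.

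\topic{Contributions}
We study the following problem.
\begin{quote}\itshape
Given a pPDA and a deterministic visibly pushdown specification with $d$ unsynchronized integer counters, decide whether the specification holds with at least a given probability.
\end{quote}
The counters are inspected only in the limit, by a Presburger formula. The specifications include all Boolean combinations of CaRet formulae and linear constraints on total event counts.

Let $\Per_d$ be the set of absolutely convergent integrals of semialgebraic functions in $d$ variables. These are the $d$-dimensional real \emph{periods}~\cite{KZ01}. We prove that the probabilities arising with $d$ counters span exactly $\pi^{-d}\Per_d$ over $\Q$, with effective translations in both directions. Hence model checking with $d$ counters is equivalent to testing an element of $\Per_d$ for zero (Theorem~\ref{thm:main}). Table~\ref{tab:results} lists the consequences.

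\begin{table}[t]
\caption{Model checking with $d$ unsynchronized counters.}
\label{tab:results}
\centering\small
\begin{tabular}{llll}
\toprule
& \emph{probabilities} & \emph{qualitative} & \emph{quantitative}\\
\midrule
$d=0$ \cite{WGK23} & algebraic & decidable & decidable\\
$d=1$ & span $\pi^{-1}\Per_1$ & decidable [Prop.~\ref{prop:qual}] & decidable [Thm.~\ref{thm:one}]\\
$d\ge2$ & span $\pi^{-d}\Per_d$ & decidable [Prop.~\ref{prop:qual}] & equivalent to zero test in $\Per_d$ [Thm.~\ref{thm:main}]\\
\bottomrule
\end{tabular}
\end{table}

To our knowledge, the case $d=1$ is the first exact decision procedure for pPDA against specifications with unsynchronized unbounded memory. We do not settle decidability for $d\ge2$. We show that it is the same question as the decidability of equality of periods, which Kontsevich and Zagier posed in~\cite{KZ01}.

\topic{Techniques and tools}
For the reduction to periods we attach Fourier weights to the \emph{step chain} of~\cite{EKM04,WGK23}. This shows that the final counter vector has a semialgebraic characteristic function, even when the recursion is critical. Fourier inversion then turns a Presburger constraint into a $d$-fold integral. For $d=1$, the zero test is supplied by the algorithm of Sert\"oz, Ouaknine and Worrell~\cite{SOW25}, which rests on the transcendence theory of Huber and W\"ustholz~\cite{HW22}.

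For the converse we compile an arbitrary period into a program. Resolution of singularities reduces the period to integrals of analytic functions over a cube. Subcritical recursion computes these functions at $x_j=\cos\theta_j$. One critical procedure per counter computes the Jacobian factor $|\sin\theta_j|$, and testing the counters for zero performs the integration.

\topic{Related work}
Counters with a final Presburger test are those of Parikh automata~\cite{KR03}. For recursive programs without probabilities, Hague and Lin~\cite{HL11} study the related reversal-bounded counters. Haase and Kiefer~\cite{HK15} consider the probability that non-negative costs in a finite Markov chain stay within a budget. Transcendence theory has been used to model check finite continuous-time Markov chains~\cite{ASSB00}, and periods arise in decision problems for holonomic sequences~\cite{KKL21}. That pushdown automata can turn coin flips into algebraic functions of the bias is due to Mossel and Peres~\cite{MP05}. The Buffon machines of Flajolet, Pelletier and Soria~\cite{FPS11} produce particular constants such as $1/\pi$.

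Two geometric ideas in Section~\ref{sec:lower} are known. Ayoub~\cite{Ayo14} represents periods by integrals over cubes, and resolution of singularities is used in~\cite{BB03,VS21} to remove poles from convergent integrals. We prove the version we need, which is effective and preserves the dimension.

\topic{Paper structure}
Section~\ref{sec:prelim} introduces the automata and periods. Section~\ref{sec:upper} translates model checking into periods, and Section~\ref{sec:lower} translates back. Section~\ref{sec:results} derives the decidability results, and Section~\ref{sec:concl} concludes.

\section{Counting Specifications and Periods}\label{sec:prelim}

\subsection{Probabilistic Visibly Pushdown Automata}

We use the system model of~\cite{WGK23}. The alphabet $\Sigma$ is partitioned into \emph{call}, \emph{internal} and \emph{return} letters. Stack alphabets contain a bottom symbol $\bot$ and at least one other symbol.

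\begin{definition}[pVPA]
A \emph{probabilistic visibly pushdown automaton} $\Delta$ has finitely many states, one of them initial, each labelled by a letter of $\Sigma$. Its transitions have positive rational probabilities.
\begin{itemize}
\item A call state chooses at random a successor and a symbol other than $\bot$, which it pushes.
\item An internal state chooses at random a successor.
\item A return state chooses a successor from a distribution that depends on the top symbol. It pops that symbol unless it is $\bot$.
\end{itemize}
Runs are infinite and start with the stack $\bot$. The \emph{trace} of a run is its sequence of labels.
\end{definition}

Any pPDA can be brought into this form by splitting its transitions, so that the labels reveal the stack operations.

\subsection{Counting Automata}

A \emph{deterministic visibly pushdown automaton} (DVPA) has exactly one run on each infinite word. It pushes on call letters, pops on return letters (leaving $\bot$ in place), and ignores its stack on internal letters. A position of a run is a \emph{step} if the stack is never lower at a later position. Every run has infinitely many steps, and position $0$ is one of them.

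\begin{definition}[Counting automaton]
A \emph{counting automaton} $\D$ with $d$ counters is a DVPA together with
\begin{itemize}
\item a \emph{weight} in $\Z^d$ for each transition, and
\item for each set $F$ of states, a set $C_F\subseteq\Z^d\cup\{\infty\}$ whose part in $\Z^d$ is given by a Presburger formula.
\end{itemize}
For a word $w$, let $\Inf(w)$ be the set of states that occur at infinitely many steps of its run. The \emph{total} $T(w)$ is the sum of the weights along the run if only finitely many of them are non-zero, and $\infty$ otherwise. The word is accepted if $T(w)\in C_{\Inf(w)}$.
\end{definition}

The weights need not be related to the stack operations. Complementing every $C_F$ complements the language. For $d=0$ we obtain all $\omega$-VPL~\cite{LMS04}, and thus all CaRet properties~\cite{AAB07}. By a product construction, every Boolean combination of CaRet formulae and Presburger constraints on $T$ is recognized by a counting automaton.

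\begin{example}
The question in the introduction needs one counter, which is incremented on northern reports and decremented on southern ones. A counter can also be frozen at the first occurrence of an event, so it can be tested in the middle of an infinite run.

One counter also expresses a race between two independent recursive threads under a scheduler that tosses a fair coin at every tick. Run the first thread, and before each of its moves add the geometrically distributed number of ticks given to the other thread. If it terminates, run the second thread and subtract one per move. The first thread wins if and only if it terminates and the total is negative or $\infty$.
\end{example}

We write $\PP(\Delta\models\D)$ for the probability that $\D$ accepts the trace of $\Delta$.

\begin{definition}[Model checking]
The problem $\MC_d$ is to decide, given a pVPA $\Delta$, a counting automaton $\D$ with $d$ counters and a rational $\kappa$, whether $\PP(\Delta\models\D)\ge\kappa$. The \emph{qualitative} problem is the case $\kappa=1$.
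\end{definition}

\subsection{Periods}

Let $\A$ be the field of real algebraic numbers. \emph{Semialgebraic} sets and functions are always defined over $\A$ and are presented by first-order formulae. By Tarski's theorem, first-order questions about them are decidable. A complex-valued function is semialgebraic if its real and imaginary parts are. A \emph{Nash} function is semialgebraic and real-analytic. See~\cite{BCR98} for background.

\begin{definition}[Periods]
The set $\Per_d$ consists of the numbers $\int_{\R^d}g(x)\,dx$, where $g\colon\R^d\to\R$ is semialgebraic and absolutely integrable. The problem $\Zero_d$ is to decide, given such a $g$, whether its integral is $0$.
\end{definition}

We put $\Per_0=\A$. Each $\Per_d$ is a vector space over $\A$. Multiplying an integrand by $1/(1+t^2)$ for a new variable $t$ shows that $\pi\Per_d\subseteq\Per_{d+1}$. These operations are effective on integrands. The union of all $\Per_d$ is the ring of real periods of Kontsevich and Zagier~\cite{KZ01}.

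\section{From Model Checking to Periods}\label{sec:upper}

Fix a pVPA $\Delta$ and a counting automaton $\D$ with $d\ge1$ counters. We form their usual product. Its states and stack symbols are pairs. Each transition of $\Delta$ is combined with the transition that $\D$ takes on the label of its source state. The two automata push and pop at the same times, so the product is a pVPA whose runs correspond to those of $\Delta$. Its transitions inherit a probability $p$ from $\Delta$ and a weight $c$ from $\D$. For a finite sequence $\tau$ of transitions, $p(\tau)$ is the product of the probabilities and $c(\tau)$ is the sum of the weights.

From now on, states and runs are those of the product. Let $\T$ be the complex unit circle, and write $z^n=\prod_jz_j^{n_j}$ for $z\in\T^d$ and $n\in\Z^d$.

\subsection{Weighted Return Probabilities}

For states $q,r$ and a stack symbol $Z\neq\bot$, put
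\[
\psi_{qZr}(z)=\sum_\tau p(\tau)\,z^{c(\tau)} .
\]
Here $\tau$ ranges over the transition sequences that start in $q$ with $Z$ on top and end in $r$ by popping this occurrence of $Z$. The numbers $\psi_{qZr}(\one)$ are the usual return probabilities. Splitting off the first transition $t$ gives
\[
\psi_{qZr}=
\begin{cases}
\sum_{t\colon q\to q'}p(t)z^{c(t)}\,\psi_{q'Zr}&\text{if $q$ is internal},\\[2pt]
\sum_{t\colon qZ\to r}p(t)z^{c(t)}&\text{if $q$ is a return state},\\[2pt]
\sum_{t\colon q\to q'Y}\sum_{r'}p(t)z^{c(t)}\,\psi_{q'Yr'}\,\psi_{r'Zr}&\text{if $q$ is a call state}.
\end{cases}
\]
We abbreviate this system as $\psi=G(z,\psi)$. Read as a context-free grammar, it generates each sequence $\tau$ exactly once. The next lemma identifies the right solution among the complex ones.

\begin{lemma}\label{lem:psi}
For $z\in\T^d$, the vector $\psi(z)$ is the only complex solution of $y=G(z,y)$ with $|y|\le\psi(\one)$ componentwise. In particular, $\psi$ is semialgebraic, and a formula for it is computable.
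\end{lemma}

\begin{proof}
Clearly $\psi(z)$ is such a solution. Let $G_k(z,\cdot)$ be the $k$-th iterate of $G(z,\cdot)$. It is a polynomial in $y$ and $z^{\pm1}$ with non-negative coefficients. The vector $G_k(z,0)$ sums over the sequences with a derivation tree of height at most $k$, so it converges to $\psi(z)$. If $y$ is as in the statement, then $y=G_k(z,y)$, and therefore
\[
|y-G_k(z,0)|\;\le\;G_k(\one,\psi(\one))-G_k(\one,0)\;=\;\psi(\one)-G_k(\one,0)\;\longrightarrow\;0 .
\]
Thus $y=\psi(z)$. Finally, $\psi(\one)=\lim_kG_k(\one,0)$ is the least non-negative solution of $y=G(\one,y)$, so it is first-order definable.
\end{proof}

\subsection{The Weighted Step Chain}

The \emph{type} of a configuration consists of its state and a flag that tells whether its stack is $\bot$. Let $v_0$ be the initial type. Let $u(v)$ be the probability that a run from a configuration of type $v$ never goes below its initial height. This is $1$ if the stack is $\bot$. Otherwise it is $1-\sum_r\psi_{qZr}(\one)$, where $q$ is the state, and this value does not depend on $Z$.

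A \emph{segment} is either a single transition that pops nothing, or a call followed by all transitions up to and including its matching return. A segment does not depend on the stack below its starting point, apart from the flag. So it leads from a type $v$ to a type $v'$. The part of a run between two consecutive steps is a segment.

Let $\tau_1,\dots,\tau_k$ be consecutive segments from $v_0$ to a type $v_k$. They are the first $k$ such parts of a run if and only if the run begins with $\tau_1\cdots\tau_k$ and afterwards never goes below the height it has reached. This event has probability
\begin{equation}\label{eq:prefix}
p(\tau_1)\cdots p(\tau_k)\,u(v_k).
\end{equation}
Hence the types at the steps form a Markov chain on $V=\{v\mid u(v)>0\}$. In type $v$, the next segment is $\tau\colon v\to v'$ with probability $p(\tau)u(v')/u(v)$, independently of the past. For $v,v'\in V$ define
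\[
M(z)_{v,v'}=\frac{u(v')}{u(v)}\sum_{\tau\colon v\to v'}p(\tau)\,z^{c(\tau)} .
\]
The stochastic matrix $M(\one)$ is the step chain of~\cite{WGK23}. The sum is a polynomial in $z^{\pm1}$ and $\psi(z)$, so $M$ is semialgebraic by Lemma~\ref{lem:psi}.

A bottom strongly connected component (BSCC) $B$ of the step chain is \emph{silent} if every transition of every segment between types of $B$ has weight $0$. This is decidable, because the segments from $v$ to $v'$ form a context-free language. Let $F(B)$ be the set of states of $\D$ that occur in $B$.

Call a measure $\mu$ on $\Z^k$ of mass at most $1$ \emph{tame} if its characteristic function $z\mapsto\sum_n\mu(n)z^n$ is semialgebraic on $\T^k$. A tame measure is presented by a formula for this function.

\begin{lemma}\label{lem:decomp}
One can compute a number $a\in\A$ and a tame measure $\mu_B$ for each silent BSCC $B$ such that
\[
\PP(\Delta\models\D)=a+\sum_{B\text{ silent}}\mu_B\bigl(C_{F(B)}\cap\Z^d\bigr).
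\]
\end{lemma}

\begin{proof}
Almost every run enters a BSCC $B$ and visits each of its types infinitely often. Then $\Inf=F(B)$. If $B$ is not silent, the run almost surely takes infinitely many non-zero weights, so $T=\infty$. If $B$ is silent, $T$ is the weight collected before entering $B$.

For any BSCC $B$, let $\mu_B(n)$ be the probability of entering $B$ with collected weight $n$. Let $R$ be the set of types outside all BSCCs. If $v_0\notin R$, the characteristic function of $\mu_B$ is constant. Otherwise it is the entry at $v_0$ of
\[
\sum_{k\ge0}M_{RR}(z)^kM_{RB}(z)\one=\bigl(I-M_{RR}(z)\bigr)^{-1}M_{RB}(z)\one .
\]
The series converges because $|M_{RR}(z)|\le M_{RR}(\one)$ entrywise and $M_{RR}(\one)$ has spectral radius less than $1$. So $\mu_B$ is tame, and its mass is algebraic. Take for $a$ the sum of the masses of $\mu_B$ over the non-silent $B$ with $\infty\in C_{F(B)}$.
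\end{proof}

This already settles the questions that involve no exact comparison.

\begin{proposition}\label{prop:qual}
For any number of counters, $\PP(\Delta\models\D)$ can be computed to any given precision, and the qualitative problem is decidable.
\end{proposition}

\begin{proof}
By~\eqref{eq:prefix}, each term $\mu_B(C_{F(B)}\cap\Z^d)$ is the sum of an enumerable family of non-negative algebraic numbers. This gives lower bounds that converge to $\PP(\Delta\models\D)$. The complement of $\D$ gives upper bounds.

The support of $\mu_B$ is the image of a context-free language of transition sequences under the morphism $c$. By Parikh's theorem it is effectively Presburger-definable. So we can decide whether the sum in Lemma~\ref{lem:decomp} is zero. Apply this to the complement of $\D$.
\end{proof}

\subsection{Presburger Constraints as Integrals}

We first write a constraint in terms of products of at most $d$ signs. The bound $d$ is a form of an observation of Varchenko and Gelfand~\cite{VG87}.

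\begin{lemma}\label{lem:signs}
For a Presburger set $C\subseteq\Z^d$ one can compute $m\ge1$ and, on each residue class modulo $m\Z^d$, a representation of the indicator of $C$ as a rational linear combination of products $\sgn\ell_1\cdots\sgn\ell_k$. Here $0\le k\le d$, and the $\ell_j$ are affine forms with integer coefficients.
\end{lemma}

\begin{proof}
Eliminate quantifiers, and let $m$ be a common multiple of the moduli. On each residue class, $C$ is a Boolean combination of inequalities $\ell\ge0$. The indicator of such an inequality is $(1+\sgn(2\ell+1))/2$. We obtain a combination of products of signs of forms that vanish nowhere on $\Z^d$.

Suppose that a product has more than $d$ factors. The linear parts of its forms are dependent. So $\sum_{j\in J}a_j\ell_j$ is a constant, for a non-empty set $J$ of its indices and non-zero rationals $a_j$. After negating all $a_j$ if necessary, the constant is at most $0$. Then the numbers $a_j\ell_j$ are never all positive, so
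\[
\prod_{j\in J}\bigl(1+\sgn a_j\cdot\sgn\ell_j\bigr)=0\qquad\text{on }\Z^d .
\]
Expanding this identity expresses $\prod_{j\in J}\sgn\ell_j$ by shorter products. Repeat until no product has more than $d$ factors.
\end{proof}

The next lemma is a lattice version of the inversion formula of Gil-Pelaez~\cite{GP51}. It needs no moment assumption. This matters because counters of critical programs can have infinite mean.

\begin{lemma}\label{lem:inversion}
For a tame measure $\nu$ on $\Z^k$, the number $\sum_n\nu(n)\prod_{j=1}^k\sgn n_j$ lies in $\pi^{-k}\Per_k$, and an integrand for it is computable.
\end{lemma}

\begin{proof}
For $k=0$ the number is the mass of $\nu$, so let $k\ge1$. For every integer $n$,
\begin{equation}\label{eq:sgn}
\int_0^\pi\sin(n\theta)\cot(\theta/2)\,d\theta=\pi\sgn n .
\end{equation}
This is clear for $|n|\le1$. For $n\ge1$, the integrands for $n+1$ and $n$ differ by $\cos((n+1)\theta)+\cos(n\theta)$, whose integral is $0$. Negative $n$ follow by symmetry.

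Substitute $t_j=\tan(\theta_j/2)$. Then $z_j=e^{i\theta_j}$ is a rational function of $t_j$, and $\cot(\theta_j/2)\,d\theta_j=2\,dt_j/(t_j(1+t_j^2))$. If $\varphi$ is the characteristic function of $\nu$, then
\[
S(t):=\sum_n\nu(n)\prod_j\sin(n_j\theta_j)=(2i)^{-k}\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_1\cdots\varepsilon_k\,\varphi(z_1^{\varepsilon_1},\dots,z_k^{\varepsilon_k})
\]
is semialgebraic. By~\eqref{eq:sgn}, the number in the statement equals
\[
\pi^{-k}\int_{(0,\infty)^k}S(t)\prod_j\frac{2}{t_j(1+t_j^2)}\,dt ,
\]
provided that we may exchange summation and integration.

To justify this, consider $s_j=\sum_n\nu(n)\sin^2(n_j\theta_j)$. It is a continuous semialgebraic function of $t_j\ge0$, it is at most $1$, and it vanishes at $0$. By its Puiseux expansion, $s_j\le K^2\min(1,t_j)^{2\alpha}$ for some $K,\alpha>0$, which we choose uniformly in $j$. The Cauchy--Schwarz inequality gives
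\[
\sum_n\nu(n)\prod_j|\sin(n_j\theta_j)|\;\le\;\min_j\sqrt{s_j}\;\le\;K\prod_j\min(1,t_j)^{\alpha/k}.
\]
The right-hand side is integrable against $\prod_j2/(t_j(1+t_j^2))$. So Fubini's theorem applies, and the integral converges absolutely.
\end{proof}

\subsection{Main Result of Section~\ref{sec:upper}}

\begin{theorem}\label{thm:upper}
Given a pVPA $\Delta$ and a counting automaton $\D$ with $d\ge1$ counters, one can compute an absolutely integrable semialgebraic function $g\colon\R^d\to\R$ such that
\[
\PP(\Delta\models\D)=\pi^{-d}\int_{\R^d}g(x)\,dx .
\]
\end{theorem}

\begin{proof}
Tame measures are effectively closed under two operations. First, if $\mu$ has characteristic function $\varphi$, then its restriction to $b+m\Z^d$ has characteristic function $m^{-d}\sum_\zeta\zeta^{-b}\varphi(\zeta z)$. Here $\zeta$ ranges over the $d$-tuples of $m$-th roots of unity. Second, taking the image under an integer affine map $\Z^d\to\Z^k$ substitutes monomials into $\varphi$ and multiplies it by a monomial.

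By Lemmas~\ref{lem:decomp} and~\ref{lem:signs}, the probability is therefore an algebraic number plus a rational combination of numbers as in Lemma~\ref{lem:inversion}, with $k\le d$. Each of these lies in $\pi^{-k}\Per_k\subseteq\pi^{-d}\Per_d$, and all steps are effective.
\end{proof}

\section{From Periods to Model Checking}\label{sec:lower}

We now turn an arbitrary integral into a program. We first remove the singularities of the integrand, then describe it locally by recursive equations, and finally execute these equations. Write $\square^n=[-1,1]^n$. A map is \emph{Nash on $\square^n$} if it is Nash on a neighbourhood of $\square^n$. We use resolution of singularities over the field $\A$~\cite{Hir64}.

\subsection{Integrals over Cubes}

\begin{lemma}\label{lem:cubes}
Let $K\subseteq\R^n$ be bounded and semialgebraic, and let $U$ be an open convex set that contains its closure. There are finitely many Nash maps $h_i\colon\square^n\to U$ and integers $e_i$ such that, for every smooth $n$-form $\omega$ on $U$,
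\[
\int_K\omega=\sum_ie_i\int_{\square^n}h_i^*\omega .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $n=0$ and $K=\emptyset$ are trivial. Choose a rational point $o\in U$ and put $\gamma(s,x)=o+\frac{1+s}2(x-o)$ for $s\in[-1,1]$. Let $\eta$ be the $(n-1)$-form obtained by integrating $\gamma^*\omega$ over $s$. By the Poincar\'e lemma, $d\eta=\omega$.

By Stokes' theorem for semialgebraic sets (see~\cite{OS17}), $\int_K\omega=\sum_j\int_{N_j}\eta$. The $N_j$ are finitely many oriented semialgebraic manifolds of dimension $n-1$ in the closure of $K$, and they do not depend on $\omega$. They lie in a reduced algebraic hypersurface $Y$. Let $\rho\colon X\to Y$ be a resolution of singularities. It is proper and an isomorphism over the smooth locus of $Y$. After removing sets of lower dimension, each $N_j$ thus lifts to a relatively compact subset of $X(\R)$.

Cover the closures of these lifts by finitely many Nash charts $\chi\colon B\to X(\R)$, where $B\subseteq\R^{n-1}$ is an open ball and $\rho\chi(B)\subseteq U$. Cut the lifts into finitely many pieces $\chi(K')$, where $K'$ is semialgebraic with closure in $B$, and the orientation has constant sign in the chart. Apply the induction hypothesis to $K'\subseteq B$ and the form $(\rho\chi)^*\eta$. This writes $\int_K\omega$ as an integer combination of integrals
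\[
\int_{\square^{n-1}}(\rho\chi h')^*\eta=\int_{\square^n}h^*\omega,\qquad\text{where } h(s,t)=\gamma\bigl(s,\rho\chi h'(t)\bigr).
\]
Each $h$ is Nash on $\square^n$, and its values lie in $U$ by convexity.
\end{proof}

Call a map $H\colon\square^d\to\R^d$ \emph{admissible} if it is semialgebraic and, outside a null set, continuously differentiable with invertible derivative. We write $H_*(f\,dt)$ for the image under $H$ of the signed measure with density $f$.

\begin{lemma}\label{lem:resolve}
Let $g\colon\R^d\to\R$ be semialgebraic and absolutely integrable. There are finitely many admissible maps $H_i$ and Nash functions $f_i$ on $\square^d$ such that $g\,dx=\sum_i(H_i)_*(f_i\,dt)$.
\end{lemma}

\begin{proof}
Up to a null set, the set $\{g\neq0\}$ is a finite disjoint union of connected open semialgebraic sets on which $g$ is Nash. So assume that $g$ is Nash and non-zero on one such set $D$, and zero elsewhere.

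The graph $\Gamma$ of $g$ over $D$ lies in an irreducible hypersurface with coordinates $(x,y)$. Let $Y$ be its projective closure, and let $\omega=y\,dx_1\wedge\dots\wedge dx_d$. Choose a proper closed subvariety $Z\subset Y$ that contains the singular points, the points at infinity, the zeros and poles of $\omega$, and the frontier of $\Gamma$. There is a birational morphism $\rho\colon X\to Y$ from a smooth projective variety which is an isomorphism outside $Z$, and for which $E=\rho^{-1}(Z)$ is a simple normal crossings divisor. The set $\widetilde\Gamma=\rho^{-1}(\Gamma\setminus Z)$ is open and closed in $X(\R)\setminus E$.

Consider a point in the closure of $\widetilde\Gamma$. In suitable local coordinates, $E$ is a union of coordinate hyperplanes, and $\rho^*\omega$ is a unit times $t_1^{a_1}\cdots t_d^{a_d}\,dt$ with integers $a_j$. Near this point, $\widetilde\Gamma$ contains a whole orthant. Since $\int_{\widetilde\Gamma}|\rho^*\omega|=\int_D|g|$ is finite, all $a_j$ are non-negative. So $\rho^*\omega$ has no pole on the compact closure of $\widetilde\Gamma$.

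Cover this closure by finitely many Nash charts $\chi\colon B\to X(\R)$, with $B$ an open ball, such that $(\rho\chi)^*\omega=f\,dt$ for a Nash function $f$ on $B$. Outside the null set $\chi^{-1}(E)$, the map $\xi=x\circ\rho\circ\chi$ is a local diffeomorphism. Cut $\widetilde\Gamma$ into finitely many pieces $\chi(K)$, where $K$ is semialgebraic with closure in $B$, and $\det D\xi$ has constant sign on $K$. Then $g\,dx$ is a sum of measures $\pm\,\xi_*(\one_Kf\,dt)$.

Lemma~\ref{lem:cubes} for $K\subseteq B$ says that $\one_K\,dt=\sum_ie_i(h_i)_*(\det Dh_i\,dt)$. Drop the terms for which $\det Dh_i$ vanishes identically. For the others, $\det Dh_i$ is non-zero almost everywhere, so $H_i=\xi\circ h_i$ is admissible once we set it to $0$ where it is undefined. Take $f_i=\pm\, e_i\,(f\circ h_i)\det Dh_i$.
\end{proof}

\subsection{Contractive Systems}

\begin{definition}
A \emph{contractive system} is a tuple $Q=(Q_1,\dots,Q_m)$ of polynomials in $x_1,\dots,x_d$ and $y_1,\dots,y_m$ with rational coefficients such that each $Q_l=\sum_\alpha q_{l\alpha}\,\alpha$, written as a sum over monomials $\alpha$, satisfies
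\[
\sum_\alpha|q_{l\alpha}|\,(1+\deg_y\alpha)<1 .
\]
\end{definition}

For $x\in\square^d$, the map $y\mapsto Q(x,y)$ is a contraction of the closed unit polydisc of $\C^m$ in the maximum norm. Its unique fixed point $y^Q(x)$ is real and depends semialgebraically on $x$. A function on $\square^d$ is \emph{simple} if it has the form $a+b\,y^Q_1$ with $a,b\in\Q$.

\begin{lemma}\label{lem:simple}
Let $f$ be Nash on $\square^d$. For all large integers $N$ and every rational $\bar x\in\square^d$, the function $x\mapsto f(\bar x+x/N)$ is simple.
\end{lemma}

\begin{proof}
Fix $x^*\in\square^d$. We use the Artin--Mazur description of Nash functions~\cite[Theorem~8.4.4]{BCR98}. It gives a polynomial map $\Phi(x,w)$ with as many components as there are variables $w$, and a Nash map $w(x)$ near $x^*$, such that
\[
\Phi(x,w(x))=0,\qquad w_1(x)=f(x),\qquad J=\partial_w\Phi(x^*,w(x^*))\text{ is invertible}.
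\]
The coefficients of $\Phi$ lie in a real number field. We make them rational by adding a primitive element of this field as a further unknown, with its minimal polynomial as a further equation. The enlarged Jacobian is block triangular and still invertible.

For a matrix $A$ and parameters $\bar x,\bar w,\delta,\eta$, put
\[
Q(x,y)=y-\eta^{-1}A\,\Phi(\bar x+\delta x,\;\bar w+\eta y).
\]
At $(\bar x,\bar w,\delta)=(x^*,w(x^*),0)$, this is $(I-AJ)y$ plus terms whose coefficients are $O(\eta)$. Fix a rational $A$ close to $J^{-1}$ and then a small rational $\eta>0$, so that the inequalities for a contractive system hold. By continuity they continue to hold for $(\bar x,\bar w,\delta)$ near this point.

For such parameters, close enough, the vector $(w(\bar x+\delta x)-\bar w)/\eta$ lies in the unit polydisc for all $x\in\square^d$. It is a fixed point of $Q(x,\cdot)$. If the parameters are rational, we get $f(\bar x+\delta x)=\bar w_1+\eta\,y^Q_1(x)$. So the claim holds for all rational $\bar x$ in a neighbourhood of $x^*$ and all large $N$. Compactness of $\square^d$ finishes the proof.
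\end{proof}

\begin{proposition}\label{prop:normal}
Given an absolutely integrable semialgebraic function $g\colon\R^d\to\R$, one can compute finitely many simple functions $f_i$ such that $\int_{\R^d}g=\sum_i\int_{\square^d}f_i$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:resolve}, subdivide each cube by a fine grid, and rescale the cells. By Lemma~\ref{lem:simple}, there are admissible maps $H_i$ and simple functions $f_i$ with $g\,dx=\sum_i(H_i)_*(f_i\,dt)$. By the change of variables formula, this identity is equivalent to
\begin{equation}\label{eq:density}
g(x)=\sum_i\;\sum_{t\in H_i^{-1}(x)}\frac{f_i(t)}{|\det DH_i(t)|}\qquad\text{for almost all }x .
\end{equation}
The inner sum ranges over the points near which $H_i$ is a $C^1$ diffeomorphism. The number of such points in a fibre has a uniform bound, which cylindrical decomposition computes. A semialgebraic set is null if and only if its interior is empty. Hence admissibility and~\eqref{eq:density} are decidable for any given list of pairs $(H_i,f_i)$.

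Enumerate all finite lists until one passes the test. The search terminates, and comparing total masses gives the claim.
\end{proof}

\subsection{Programs That Integrate}

We use programs made of finitely many procedures without parameters, variables or return values. Each procedure chooses among finitely many bodies with rational probabilities. A body is a sequence of calls and events. The events are $\mathsf{inc}_j$ and $\mathsf{dec}_j$ for $1\le j\le d$, together with $\mathsf{flip}$ and $\mathsf{heads}$.

Such a program is a pVPA whose states are program points and whose stack holds return addresses. Events are internal letters. When the main procedure ends, the pVPA loops forever without further events.

For a terminating execution, let $T_j$ be the number of events $\mathsf{inc}_j$ minus the number of events $\mathsf{dec}_j$. Let $\sigma=1$ if the number of events $\mathsf{flip}$ is even, and $\sigma=-1$ otherwise. The \emph{amplitude} of an almost surely terminating procedure is the function
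\[
\theta\longmapsto\EE\bigl[\sigma\,e^{i\langle T,\theta\rangle}\bigr].
\]
Its modulus is at most $1$. Sequential composition multiplies amplitudes, and random choice averages them. The event $\mathsf{flip}$ has amplitude $-1$. A \emph{fair move} on counter $j$, which performs $\mathsf{inc}_j$ or $\mathsf{dec}_j$ with equal probability, has amplitude $\cos\theta_j$.

\begin{lemma}\label{lem:amplitude}
One can construct almost surely terminating procedures with the following amplitudes:
\begin{enumerate}
\item $y^Q_1(\cos\theta_1,\dots,\cos\theta_d)$, for a given contractive system $Q$;
\item $\frac12|\sin\theta_j|$, for a given $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use procedures $Y_1,\dots,Y_m$. The procedure $Y_l$ picks the monomial $\alpha$ with probability $|q_{l\alpha}|$. It performs $\mathsf{flip}$ if $q_{l\alpha}<0$. Then it makes a fair move on counter $j$ for each factor $x_j$ of $\alpha$, and calls $Y_k$ for each factor $y_k$. With the remaining probability it tosses a fair coin to decide whether to perform $\mathsf{flip}$, which contributes amplitude $0$.

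Each invocation makes fewer than one recursive call on average, so all $Y_l$ terminate almost surely. Their amplitudes lie in the unit polydisc and satisfy $y=Q(\cos\theta,y)$. So they equal $y^Q(\cos\theta)$.

(2) Let the procedure $W_j$ either make two fair moves on counter $j$ or call itself twice, each with probability $\frac12$. This critical branching process terminates almost surely. Its amplitude $s$ satisfies $s=\frac12(\cos^2\theta_j+s^2)$, so $s=1\pm|\sin\theta_j|$. Since $|s|\le1$, we have $s=1-|\sin\theta_j|$.

Now do nothing with probability $\frac12$, and otherwise perform $\mathsf{flip}$ and call $W_j$. The amplitude is $\frac12(1-s)=\frac12|\sin\theta_j|$.
\end{proof}

\subsection{Main Result of Section~\ref{sec:lower}}

\begin{theorem}\label{thm:lower}
Given an absolutely integrable semialgebraic function $g\colon\R^d\to\R$ with $d\ge1$, one can compute a pVPA $\Delta$, a counting automaton $\D$ with $d$ counters and a rational $r>0$ such that
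\[
\PP(\Delta\models\D)=\frac12+\frac{r}{\pi^d}\int_{\R^d}g(x)\,dx .
\]
The pVPA is an almost surely terminating program without variables. The automaton $\D$ depends only on $d$, has four states, and makes no use of its stack.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:normal}, we can compute a representation $\int g=\sum_ib_i\int_{\square^d}f_i$. Here each $b_i$ is rational, and each $f_i$ is the constant $1$ or a function $y_1^Q$. By adding two terms that cancel, we may assume that $\beta=\sum_i|b_i|$ is positive. The main procedure works as follows.
\begin{enumerate}
\item It performs $\mathsf{heads}$ with probability $\frac12$.
\item It picks $i$ with probability $|b_i|/\beta$ and performs $\mathsf{flip}$ if $b_i<0$. Unless $f_i$ is the constant $1$, it calls the procedure of Lemma~\ref{lem:amplitude}(1) for $f_i$.
\item For $j=1,\dots,d$, it calls the procedure of Lemma~\ref{lem:amplitude}(2).
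\end{enumerate}
Its amplitude is $\beta^{-1}\sum_ib_if_i(\cos\theta)\prod_j\frac12|\sin\theta_j|$. Averaging over $\theta\in[-\pi,\pi]^d$ keeps only the executions with $T=0$. For continuous $f$ we have $\int_{-\pi}^{\pi}f(\cos\theta)\,\frac12|\sin\theta|\,d\theta=\int_{-1}^1f(x)\,dx$. Therefore
\[
\EE[\sigma\,\one_{T=0}]=\frac1{\beta(2\pi)^d}\sum_ib_i\int_{\square^d}f_i=\frac1{\beta(2\pi)^d}\int_{\R^d}g .
\]

The automaton $\D$ keeps $T$ in its counters. Its state records $\sigma$ and whether $\mathsf{heads}$ has occurred, so the state is eventually constant on terminating executions. It accepts if $T=0$ and $\sigma=1$, or if $T\neq0$ and $\mathsf{heads}$ has occurred. Since $\mathsf{heads}$ is independent of $T$,
\[
\PP(\Delta\models\D)=\tfrac12\bigl(\PP(T=0)+\EE[\sigma\,\one_{T=0}]\bigr)+\tfrac12\PP(T\ne0)=\tfrac12+\tfrac12\EE[\sigma\,\one_{T=0}].
\]
Take $r=1/(2^{d+1}\beta)$.
\end{proof}

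\section{Decidability of Model Checking}\label{sec:results}

The two translations preserve $d$, so they classify the problem for each number of counters.

\begin{theorem}\label{thm:main}
For every $d\ge1$, the problems $\MC_d$ and $\Zero_d$ are Turing-equivalent, by reductions that are uniform in $d$. The probabilities $\PP(\Delta\models\D)$ for automata $\D$ with $d$ counters span $\pi^{-d}\Per_d$ over $\Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, the number $\pi^d(\PP(\Delta\models\D)-\kappa)$ lies in $\Per_d$, with a computable integrand. One query to $\Zero_d$ tells whether the probability equals $\kappa$. If it does not, Proposition~\ref{prop:qual} determines on which side of $\kappa$ it lies.

Conversely, take $\Delta$ and $\D$ from Theorem~\ref{thm:lower}. Then $\int g=0$ if and only if both $\D$ and its complement hold with probability at least $\frac12$. The statement about the span follows from the same two theorems, since $1$ is such a probability.
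\end{proof}

In particular, model checking with arbitrarily many counters is decidable if and only if equality of periods is decidable. Kontsevich and Zagier conjecture that every equality between periods has a finite proof by the rules of calculus~\cite{KZ01}. So both problems are expected to be decidable.

\subsection{One Counter}

Let $X$ be a smooth projective curve and $\omega$ a rational differential on it, both defined over $\overline\Q$. Let $\gamma$ be a path on $X(\C)$ with algebraic endpoints that avoids the poles of $\omega$. The number $\int_\gamma\omega$ is called a \emph{$1$-period}.

\begin{theorem}[Sert\"oz, Ouaknine and Worrell~\cite{SOW25}]\label{thm:sow}
There is an algorithm that, given finitely many $1$-periods by such data, computes the space of all linear relations among them with coefficients in $\overline\Q$.
\end{theorem}

\begin{theorem}\label{thm:one}
The problem $\MC_1$ is decidable. More generally, for probabilities $p_i=\PP(\Delta_i\models\D_i)$ with one counter each and numbers $a_i\in\A$, the sign of $a_0+\sum_{i\ge1}a_ip_i$ is computable. It is also decidable whether such a probability is algebraic.
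\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, $\pi(a_0+\sum_ia_ip_i)=\int_\R g$ for a computable integrand $g$. Cut $\R$ at algebraic points into finitely many open intervals, on each of which $g$ is an analytic branch of an irreducible plane curve with coordinates $(x,y)$.

The graph of $g$ over one interval lifts to a path on the smooth projective model of that curve, and the endpoints of this path are algebraic. The differential $y\,dx$ has no pole in the interior of the path, because $g$ is analytic there. It has none at the endpoints, because the integral converges absolutely. So $\int_\R g$ is a sum of explicitly given $1$-periods, and Theorem~\ref{thm:sow} decides whether it is zero. If it is not, Proposition~\ref{prop:qual} yields its sign.

Finally, $p_i$ is algebraic if and only if $\pi p_i$ and $\pi$ are linearly dependent over $\overline\Q$. Both numbers are sums of $1$-periods, so Theorem~\ref{thm:sow} decides this too.
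\end{proof}

Theorem~\ref{thm:one} also covers conditioning. If a property $L$ and an observation $O$ of positive probability refer to the same counter, then $\PP(L\mid O)\ge\kappa$ is the linear inequality $\PP(L\cap O)-\kappa\,\PP(O)\ge0$.

\subsection{Two Counters}

A second counter already reaches a classical question about logarithms.

\begin{corollary}
If $\MC_2$ is decidable, then one can decide whether $\log a\cdot\log b=\log c\cdot\log e$ for given positive rationals $a,b,c,e$.
\end{corollary}

\begin{proof}
We have $\log a=\int_{-1}^1\frac{a-1}{(a+1)+(a-1)x}\,dx$. So the difference of the two products lies in $\Per_2$, and Theorem~\ref{thm:main} applies.
\end{proof}

The four exponentials conjecture predicts when such an equality holds~\cite{Wal00}. We know of no algorithm for this question whose termination has been proved.

\section{Conclusion}\label{sec:concl}

Adding $d$ unsynchronized counters to visibly pushdown specifications replaces algebraic probabilities by $d$-dimensional periods divided by $\pi^d$, and up to scaling every such period occurs. Exact model checking therefore remains decidable with one counter. With more counters it is equivalent to the equality problem for periods of the same dimension. Qualitative and approximate model checking are decidable throughout.

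Our reductions give no useful complexity bounds, and the one in Section~\ref{sec:lower} uses an unbounded search. It would be interesting to know the complexity of $\MC_1$. Another question is whether the correspondence extends to reversal-bounded counters that may be tested for zero at every position of a run.

\end{document}
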